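\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\hf}{\tfrac12}
\newcommand{\qu}{\tfrac14}
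\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Exact solvability and complete integrability of spin systems]{Exact solvability and complete integrability of the spin systems associated with the modified dynamical Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we extend L.-C. Li's factorization method for the spin systems associated with solutions of the modified dynamical Yang--Baxter equation. For every solution on a reductive Lie algebra, we enlarge his Hamiltonians to a commuting family on the zero momentum level and solve all of its flows by factorization. We prove that this family is Liouville complete on every reduced symplectic leaf, for every adjoint orbit. For the hyperbolic spin Calogero--Moser systems we also determine exactly which momentum levels are integrable by rational integrals.
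\end{abstract}

\maketitle

\section{Introduction}

Classical dynamical r-matrices, whose geometry and classification go back to Etingof and Varchenko \cite{EV}, are a source of Hamiltonian systems of spin Calogero--Moser (CM) type \cite{LX}. In \cite{L1}, Li studied the solutions $R$ of the modified dynamical Yang--Baxter equation (mDYBE) for a pair of Lie algebras $(\fg,\fh)$. Each solution gives a spin system with a Lax operator $L$ and a symmetry group $H$. His main result \cite[Theorem 4.7]{L1} integrates the flows of the invariant functions $f(L)$, on the zero level of the momentum map, by a factorization on a Lie groupoid. In \cite[Theorem 6.4]{L1} he carries this out for a family of hyperbolic spin CM systems, indexed by the subsets $\pi'$ of a simple system $\pi$. The method has three limitations. The functions $f(L)$ are in general too few for complete integrability. The operator $L$ need not determine the point of the phase space \cite[Remark 4.9(d)]{L1}. Finally, nothing is decided about the other momentum levels.

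Several related results are known. For $\pi'=\pi$, Reshetikhin \cite{R} established degenerate integrability, and stratified versions for compact groups have recently appeared in \cite{CJRX,MZ}. Feh\'er and Pusztai \cite{FP} solved the systems attached to the r-matrices of \cite{AM} by projecting geodesics. The systems of \cite{LX}, which carry a spectral parameter, were solved by factorization in \cite{L2}. The work closest to ours is that of Li and Nie \cite{LN}, who proved that these last systems are Liouville integrable on \emph{generic} symplectic leaves. For the hyperbolic r-matrices, the pencil used below is their trigonometric Lax operator up to rescaling. Thus the generic leaves of the hyperbolic systems at level zero are covered by \cite{LN}. Non-generic orbits have been treated in the neighbouring theory of Hitchin systems, in the parahoric case in \cite{BKV} and for $GL_r$ in \cite{LL}.

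We have three aims. The first is to extend the factorization method. For an arbitrary solution $R$ we place $L$ in a pencil $L(z)$ which, together with the position $q$, determines the point of the phase space. The functions $f(L(z))$ commute on the zero level, and Theorem \ref{thm:fact} solves the flow of any linear combination of them. The factorization exists exactly as long as the trajectory does.

The second aim is to show that no more Hamiltonians are needed. Theorem \ref{thm:main} says that for every reductive $\fg$, every $R$ and \emph{every} adjoint orbit, these functions form a Liouville integrable system on each reduced leaf, and that all its fibres are Lagrangian. We use no classification of r-matrices or of orbits. The theorem therefore applies to the solutions of \cite{EV,S,AM}, to non-Abelian $\fh$, and to constant r-matrices. Instead of counting integrals, we prove that the Kirillov--Kostant form is additive along isospectral pencils (Proposition \ref{prop:add}). The device of reducing to a Borel subalgebra over a ramified cover is borrowed from the proofs by Faltings \cite{Fa} and Ginzburg \cite{G} that the global nilpotent cone is isotropic.

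The third aim is to decide whether the restriction to zero momentum is necessary. For the hyperbolic systems, Theorem \ref{thm:dich} gives a dichotomy. If the momentum $\mu$ vanishes on every component of $\pi'$ of rank at least two, the system is Liouville integrable on every leaf. For any other $\mu$ it is not integrable by rational integrals, even in the degenerate sense, on the principal leaves of any regular orbit. The proof uses leading terms of integrals, in the manner of Ziglin \cite{Z}. Some small leaves at these levels are integrable. For those we give a necessary condition, but not a classification.

The material is arranged as follows. Section 2 introduces the pencil and its Lax equations, and Section 3 contains the factorization theorem. Section 4 is devoted to the additivity property, from which complete integrability is deduced in Section 5. Section 6 treats the hyperbolic systems. A lemma on the nilpotent cone is proved in the appendix.

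\section{The spin systems and their Lax pencil}

Let $G$ be a connected complex reductive group, $(\cdot,\cdot)$ a nondegenerate invariant symmetric form on its Lie algebra $\fg$, and $I(\fg)$ the ring of invariant polynomials. Let $H\subset G$ be a connected complex Lie subgroup such that the form is nondegenerate on $\fh$, and let $\Pi_\fh$ be the orthogonal projection onto $\fh$. Fix a connected $H$-invariant open set $U\subset\fh$ and a holomorphic, skew-symmetric, $H$-equivariant map $R:U\to\operatorname{End}\fg$ which solves (mDYBE):
\begin{multline}\label{mdybe}
[RA,RB]-R\bigl([RA,B]+[A,RB]\bigr)+dR(\Pi_\fh A)B-dR(\Pi_\fh B)A\\+(dR(\cdot)A,B)=-\qu[A,B].
\end{multline}
Here $(dR(\cdot)A,B)$ is the element of $\fh$ whose pairing with $\lambda\in\fh$ is $(dR(\lambda)A,B)$. Equivariance gives $dR(q)([Z,q])=[\ad_Z,R(q)]$ for $Z\in\fh$.

The phase space is $U\times\fh\times\fg$, with coordinates $(q,p,\xi)$ and bracket
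\[
\{F,F'\}=(\partial_pF,\partial_qF')-(\partial_qF,\partial_pF')+(\xi,[\partial_\xi F,\partial_\xi F']).
\]
The flow of $F$ is $\dot F'=\{F,F'\}$. The diagonal action of $H$ is Hamiltonian with momentum map $-\chi$, where $\chi=\Pi_\fh\xi+[p,q]$. We define
\begin{equation}\label{pencil}
L(z)=p-R(q)\xi+z\xi,\qquad z\in\C .
\end{equation}
The Lax operator of \cite{L1} is $L(\hf)$, and the Hamiltonian of the spin system is $\cH=\hf(L(\hf),L(\hf))$.

Let $\cA$ be the linear span of the $H$-invariant functions $f(L(z))$, with $f\in I(\fg)$ and $z\in\C$. By interpolation in $z$, every element of $\cA$, including every $f(L(\hf))$, can be written as a finite sum
\begin{equation}\label{F}
F=\sum_jf_j(L(z_j)),\qquad f_j\in I(\fg),\quad z_j\in\C\setminus\{\pm\hf\}\text{ distinct}.
\end{equation}

\begin{proposition}\label{prop:lax}
Put $V_j=\nabla f_j(L(z_j))$ and $V=\sum_jV_j$. On $\chi^{-1}(0)$ the flow of \eqref{F} is given by
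\begin{equation}\label{lax}
\dot q=\Pi_\fh V,\qquad \dot L(z)=[L(z),M(z)],\qquad M(z)=R(q)V+\sum_j\frac{zz_j-\frac14}{z-z_j}\,V_j .
\end{equation}
In particular, the functions in $\cA$ Poisson commute on $\chi^{-1}(0)$.
\end{proposition}

\begin{proof}
By linearity we may take $F=f(L(w))$ and $V=\nabla f(L(w))$. Hamilton's equations are $\dot q=\Pi_\fh V$, $\dot p=(dR(\cdot)\xi,V)$ and $\dot\xi=[\xi,(R+w)V]$. Hence
\[
\dot L(z)=(dR(\cdot)\xi,V)-dR(\Pi_\fh V)\xi+(z-R)[\xi,(R+w)V].
\]
On $\chi^{-1}(0)$, equivariance gives $-dR(\Pi_\fh\xi)V=[p,RV]-R[p,V]$. So \eqref{mdybe}, with $A=\xi$ and $B=V$, turns the last equation into
\[
\dot L(z)=[L(z),RV]-R[L(w),V]+(zw-\qu)[\xi,V].
\]
Finally $[L(w),V]=0$, and therefore $[L(z),V]=(z-w)[\xi,V]$.
\end{proof}

Next we recall the algebroid underlying Li's method. Equip $\fd=\fg\oplus\fg$ with the form $\langle(x,y),(x',y')\rangle=(x,x')-(y,y')$. For $Z\in\fh$ and $\eta\in\fg$ put
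\[
v_q(Z,\eta)=\Pi_\fh\eta+[Z,q],\qquad r_q(Z,\eta)=\bigl(Z-R(q)\eta+\hf\eta,\ Z-R(q)\eta-\hf\eta\bigr).
\]
Thus $\chi=v_q(p,\xi)$ and $(L(\hf),L(-\hf))=r_q(p,\xi)$. Let $\cB_q\subset\fh\times\fd$ be the image of $(v_q,-r_q)$. By \cite[Proposition 4.2 and Theorem 4.5(a)]{L1}, $\cB$ is a transitive Lie subalgebroid of $TU\times\fd$, whose bracket is
\[
[(v,X),(v',X')]=\bigl([v,v'],\ dX'(v)-dX(v')+[X,X']\bigr).
\]
The kernel of its anchor is the bundle of subalgebras $\fk_q=\{r_q(Z,\eta): v_q(Z,\eta)=0\}$ (compare \cite{Lu}).

\begin{lemma}\label{lem:B}
\textup{(a)} $\langle r_q(Z,\eta),r_q(Z',\eta')\rangle=(Z,v_q(Z',\eta'))+(v_q(Z,\eta),Z')$. In particular $\fk_q$ is isotropic.

\textup{(b)} If a curve $(q(t),k(t))$ in $U\times(G\times G)$ satisfies $(\dot q,k^{-1}\dot k)\in\cB_q$, then $\Ad_k\fk_q$ is constant.

\textup{(c)} Near any point of $U$ there is a holomorphic map $q\mapsto k(q)\in G\times G$ such that $(\lambda,k^{-1}dk(\lambda))\in\cB_q$ for all $\lambda\in\fh$.
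\end{lemma}

\begin{proof}
(a) By skew-symmetry of $R$ the left side is $(Z,\eta')+(\eta,Z')$. Moreover $(Z,[Z',q])+([Z,q],Z')=0$.

(b) For a local section $X$ of $\fk$, the derivative of $\Ad_kX(q)$ is $\Ad_k(dX(\dot q)+[k^{-1}\dot k,X])$. The expression in parentheses is the value of the bracket of a section of $\cB$ with $(0,X)$, so it lies in $\fk_q$.

(c) The left translates of $\cB$ form an involutive distribution on $U\times(G\times G)$. Its leaves project submersively to $U$, and we take a local section of one of them.
\end{proof}

\section{Factorization problems with a spectral parameter}

In this section we solve the flows of all the functions in $\cA$. Fix $F$ as in \eqref{F} and an initial point $(q_0,p_0,\xi_0)\in\chi^{-1}(0)$, with pencil $L_0(z)$. Put $c_j=z_j^2-\qu$ and
\[
E_j(z,t)=\exp\Bigl(\frac{t\,c_j}{z-z_j}\,\nabla f_j(L_0(z))\Bigr).
\]

\begin{definition}\label{def:fact}
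A \emph{factorization} on $[0,t_*)$ is a pair $q(t)\in U$, $k(z,t)\in G$, smooth in $t$ and holomorphic in $z\in\PP^1\setminus\{z_j\}_j$, with $q(0)=q_0$ and $k(z,0)=1$, such that

(i) each $m_j=E_j^{-1}k$ extends holomorphically to $z_j$, as a $G$-valued map;

(ii) for each $t$ there is $V\in\fg$ with $\dot q=\Pi_\fh V$ and $(k^{-1}\dot k)(\pm\hf)=(R(q)\mp\hf)V$.
\end{definition}

\begin{theorem}\label{thm:fact}
A factorization on $[0,t_*)$ exists if and only if the trajectory of $F$ through $(q_0,p_0,\xi_0)$ exists on $[0,t_*)$. It is then unique, and the trajectory is given by $q(t)$ together with
\begin{equation}\label{sol}
\xi(t)=\Ad_{k(\infty,t)^{-1}}\xi_0,\qquad p(t)=\Ad_{k(\frac12,t)^{-1}}L_0(\hf)+(R(q(t))-\hf)\xi(t).
\end{equation}
More generally, $L(z,t)=\Ad_{k(z,t)^{-1}}L_0(z)$.
\end{theorem}

\begin{proof}
The fraction in \eqref{lax} equals $z_j+c_j/(z-z_j)$, and it takes the values $\mp\hf$ at $z=\pm\hf$.

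Suppose that the trajectory exists. Solve the linear equation $k^{-1}\dot k=M(z)$ with $k(z,0)=1$. Then (ii) holds, and $L(z,t)=\Ad_{k^{-1}}L_0(z)$ by \eqref{lax}. Consequently
\begin{equation}\label{mj}
m_j^{-1}\dot m_j=k^{-1}\dot k-\frac{c_j}{z-z_j}\nabla f_j\bigl(\Ad_{k^{-1}}L_0(z)\bigr)
\end{equation}
is holomorphic at $z_j$. Since $m_j(z,0)=1$, this gives (i).

Conversely, given a factorization, put $\tilde L=\Ad_{k^{-1}}L_0$. As $\Ad_{E_j}$ fixes $L_0(z)$, we have $\tilde L=\Ad_{m_j^{-1}}L_0$ near $z_j$. So $\tilde L$ is entire, with at most a simple pole at $\infty$, and is therefore of degree at most one in $z$. By (ii) and Lemma \ref{lem:B}(b), the pair $(\tilde L(\hf),\tilde L(-\hf))$ lies in $\fk_{q(t)}$. Hence $\tilde L$ is the pencil \eqref{pencil} of a point $(q(t),p(t),\xi(t))\in\chi^{-1}(0)$, and this point is given by \eqref{sol}.

Put $V_j=\nabla f_j(\tilde L(z_j))$. By (i) and the identity \eqref{mj}, $k^{-1}\dot k$ has at most a simple pole at $z_j$, with residue $c_jV_j$. Thus
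\[
k^{-1}\dot k=M_1+\sum_j\frac{zz_j-\frac14}{z-z_j}V_j
\]
with $M_1$ independent of $z$. Comparing with (ii) at $z=\pm\hf$, we get $V=\sum_jV_j$ and $M_1=R(q)V$. So our curve satisfies \eqref{lax}. Since $(q,p,\xi)\mapsto(q,L(\cdot))$ is an embedding, the curve is the trajectory of $F$. The equation $k^{-1}\dot k=M(z)$ then determines $k$.
\end{proof}

\begin{remark}
Condition (ii) is Li's condition \cite[(4.19a)]{L1}. If $F=f(L(\hf))$ is brought to the form \eqref{F} by Lagrange interpolation, then $V=\nabla f(L(\hf))$, and $k(\mp\hf,t)$ are his factors $k_\pm(t)$. The value $k(\infty,t)$ recovers the spin, so the extra assumption in \cite[Corollary 4.8]{L1} is not needed. So far we have not used that $\fg$ is reductive.
\end{remark}

\section{Isospectral pencils and the Kirillov--Kostant form}

This section is purely algebraic, and applies to any reductive Lie algebra $\fg$ with a nondegenerate invariant form. Let $K\supset\C$ be a field with two $\C$-linear derivations $\delta_1,\delta_2$, and write $\fg(K)=\fg\otimes K$. We call $A\in\fg(K)$ \emph{isospectral} if $\delta_1f(A)=\delta_2f(A)=0$ for all $f\in I(\fg)$. For $g\in G(K)$ put $a_i=g^{-1}\delta_ig$ and
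\begin{equation}\label{sigma}
\sigma(g,A)=(\delta_1A,a_2)-(\delta_2A,a_1)-(A,[a_1,a_2]).
\end{equation}

\begin{lemma}\label{lem:omega}
Let $A\in\fg(K)$ be isospectral.

\textup{(a)} There are $u_i\in\fg(K)$ with $\delta_iA=[u_i,A]$. The element $\Omega(A)=(A,[u_1,u_2])$ of $K$ does not depend on their choice, and is unchanged by extension of $K$.

\textup{(b)} $\Omega(\Ad_gA)=\Omega(A)-\sigma(g,A)$ for $g\in G(K)$.

\textup{(c)} If $A\in\fb(K)$ for a Borel subalgebra $\fb\subset\fg$, then $\Omega(A)=0$.

\textup{(d)} If $A\in\fk(K)$ for an isotropic subalgebra $\fk\subset\fg$, then $\Omega(A)=0$.
\end{lemma}

\begin{proof}
The derivations extend uniquely to the algebraic closure of $K$, and the equations for $u_i$ are linear. So we may assume that $K$ is algebraically closed. The field $K_0$ of common constants is then algebraically closed too. Fix a Borel subgroup $B$, with Lie algebra $\fb$ and nilradical $\fn$.

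(a) The invariants of $A$ lie in $K_0$, and each fibre of the adjoint quotient is a finite union of orbits \cite{K}. Hence $A=\Ad_\gamma A_0$ with $\gamma\in G(K)$ and $A_0\in\fb(K_0)$, and we may take $u_i=(\delta_i\gamma)\gamma^{-1}$. Independence follows from $\Omega(A)=-(\delta_1A,u_2)=(\delta_2A,u_1)$.

(b) For $\Ad_gA$ we may use the elements $\Ad_g(a_i+u_i)$. Now expand $(A,[a_1+u_1,a_2+u_2])$.

(c) (Compare \cite[Theorem 3.3.7]{CG}.) If $y\in\fb(K)$ is isospectral, its class in $\fb/\fn$ is algebraic over $K_0$, so $\delta_iy\in\fn(K)$. Since $(\fn,\fb)=0$, it follows that $\sigma(b,y)=0$ for $b\in B(K)$. Write $\gamma=b_1wb_2$ by the Bruhat decomposition, with $w\in G(\C)$. The four elements
\[
A_0,\qquad \Ad_{b_2}A_0,\qquad \Ad_{wb_2}A_0=\Ad_{b_1^{-1}}A,\qquad A
\]
lie in $\fb(K)$, and $\sigma(w,\cdot)=0$. By (b), $\Omega$ takes the same value on all four, and $\Omega(A_0)=0$.

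(d) Take a Levi decomposition $\fk=\mathfrak s+\mathfrak r$ and a Borel subalgebra $\fb_{\mathfrak s}\subset\mathfrak s$. The connected subgroup of $G$ with Lie algebra $\mathfrak s$ is algebraic. It has a $K$-point $g$ such that $\Ad_gA\in(\fb_{\mathfrak s}+\mathfrak r)(K)$. The subalgebra $\fb_{\mathfrak s}+\mathfrak r$ is solvable, so $\Omega(\Ad_gA)=0$ by (c). Also $\sigma(g,A)=0$, because each term of \eqref{sigma} pairs two elements of $\fk(K)$. Now use (b).
\end{proof}

The orbit of $X+zY$ may jump as $z$ varies. The point of the next result is that $\Omega$ does not.

\begin{proposition}\label{prop:add}
Let $X,Y\in\fg(K)$, and suppose that $X+zY$ is isospectral for all $z\in\C$. Then $Y$ is isospectral, and
\[
\Omega(X+zY)=\Omega(X)+z\,\Omega(Y)\qquad(z\in\C).
\]
\end{proposition}

\begin{proof}
Again let $K$ be algebraically closed. Regard $z$ as an indeterminate with $\delta_iz=0$. The polynomials $f(X+zY)$ have coefficients in $K_0$. So both $Y$ and $A=X+zY\in\fg(K(z))$ are isospectral. Put $W=\Omega(A)\in K(z)$.

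Fix $z_0\in K$. By Puiseux's theorem, $A$ is conjugate into $\fb$ over a field $K((w))$ with $w^m=z-z_0$. Since $G/B$ is projective, $G(K((w)))=G(K[[w]])\,B(K((w)))$. Therefore
\[
A=\Ad_gy,\qquad g\in G(K[[w]]),\quad y\in\fb(K[[w]]).
\]
The derivations of $K(z)$ extend to $K((w))$ by
\[
\delta_i=\partial_i-\frac{\delta_iz_0}{m\,w^{m-1}}\,\frac{d}{dw},
\]
where $\partial_i$ applies $\delta_i$ to the coefficients of a series. By Lemma \ref{lem:omega}(b) and (c), $W=-\sigma(g,y)$.

The expression \eqref{sigma} is bilinear and alternating in the pair of derivations. For any two of $\partial_1,\partial_2,d/dw$ its value lies in $K[[w]]$. Hence $W\in w^{1-m}K[[w]]$. But $W$ is a Laurent series in $w^m$, so it has no pole at $z_0$. As $z_0$ is arbitrary, $W$ is a polynomial.

If $z_0\in\C$, then $\delta_i=\partial_i$ commutes with setting $w=0$. Using Lemma \ref{lem:omega}(b) and (c) once more, we get
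\[
W(z_0)=-\sigma(g(0),y(0))=\Omega(X+z_0Y).
\]
Finally $W/z=\Omega(Y+z^{-1}X)$. The same argument, applied to this pencil at $z^{-1}=0$, shows that $W/z$ is regular at $\infty$ with value $\Omega(Y)$. So $W=\Omega(X)+z\,\Omega(Y)$.
\end{proof}

\begin{remark}
Let $X=a\in\fg$ be constant and regular. Then $\ad(a+zY)$ has maximal rank at $z=0$, so we can choose $u_i=O(z)$. This gives $W=O(z^2)$ and $\Omega(Y)=0$. Thus the argument shift integrals $f(a+z\xi)$ have isotropic fibres on every adjoint orbit, and hence are complete there. For generic $a$ this completeness is equivalent to Elashvili's conjecture, which was proved by other means in \cite{CM}. We shall not use this remark.
\end{remark}

\section{Liouville integrability on all leaves}

We return to the setting of Section 2. For an adjoint orbit $\cO$, the manifold $U\times\fh\times\cO$ has the symplectic form $\omega=dp\wedge dq+\omega_\cO$, where
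\[
(dp\wedge dq)(\delta_1,\delta_2)=(\delta_1p,\delta_2q)-(\delta_2p,\delta_1q),\qquad \omega_\cO([u_1,\xi],[u_2,\xi])=(\xi,[u_1,u_2]).
\]
The reduced spaces may be singular or non-separated, so we work before taking the quotient.

\begin{definition}\label{def:leaf}
Let $\mu\in\fh$ be fixed by $H$. A \emph{leaf at level} $\mu$ is a connected complex submanifold $S\subset\chi^{-1}(\mu)\cap(U\times\fh\times\cO)$ on which $\omega$ has constant rank $2n$, and to which the Hamiltonian vector fields of $H$-invariant functions are tangent. An isotropic subvariety of codimension $n$ in $S$ is called \emph{Lagrangian}.
\end{definition}

The quotient of $S$ by the null foliation of $\omega$ is the reduced phase space, of dimension $2n$. By Marsden--Weinstein reduction, the components of the set where $H$ acts locally freely are leaves. If $H$ is an algebraic torus, so are the components of the set of points with any given stabilizer.

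\begin{proposition}\label{prop:iso}
Let $(q,p,\xi)$ be a holomorphic map from a polydisc into $\chi^{-1}(0)$ along which all functions in $\cA$ are constant. Let $K$ be the field of meromorphic functions on the polydisc, and let $\delta_1,\delta_2$ be coordinate vector fields. Then $\xi$ is isospectral and
\[
(dp\wedge dq)(\delta_1,\delta_2)+\Omega(\xi)=0.
\]
\end{proposition}

\begin{proof}
Each $L(z)$ is isospectral, and hence so is $x=(L(\hf),L(-\hf))\in\fd(K)$. By Proposition \ref{prop:add}, $\xi$ is isospectral and
\[
\Omega_\fd(x)=\Omega(L(\hf))-\Omega(L(-\hf))=\Omega(\xi).
\]
Shrink the polydisc and take $k=k(q)$ as in Lemma \ref{lem:B}(c). Since $x=r_q(p,\xi)\in\fk_q$, Lemma \ref{lem:B}(a) and (b) show that $\Ad_kx$ takes values in a fixed isotropic subalgebra of $\fd$. By Lemma \ref{lem:omega}(b) and (d), $\Omega_\fd(x)=\sigma(k,x)$.

We have $a_i=k^{-1}\delta_ik=-r_q(Z_i,\eta_i)$ with $v_q(Z_i,\eta_i)=\delta_iq$. So Lemma \ref{lem:B}(a) gives $\langle x,a_i\rangle=-(p,\delta_iq)$. Using $\delta_1a_2-\delta_2a_1=-[a_1,a_2]$, we obtain
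\[
\sigma(k,x)=\delta_1\langle x,a_2\rangle-\delta_2\langle x,a_1\rangle=-(dp\wedge dq)(\delta_1,\delta_2).\qedhere
\]
\end{proof}

Let $I_1,I_2,\dots$ be homogeneous generators of $I(\fg)$. Let $\Phi$ be the map whose components are the coefficients of the polynomials $I_l(L(z))$ in $z$. These coefficients generate the same algebra as $\cA$.

\begin{theorem}\label{thm:main}
Let $R$ be any solution of \eqref{mdybe}, $\cO$ any adjoint orbit, and $S$ any leaf at level $0$, of rank $2n$. Then the components of $\Phi$ Poisson commute on $S$, and exactly $n$ of them are functionally independent. Every irreducible component of every fibre of $\Phi|_S$ is Lagrangian. In particular, the spin system $\cH$ is Liouville integrable on every leaf.
\end{theorem}

\begin{proof}
The functions commute by Proposition \ref{prop:lax}. Their Hamiltonian vector fields are tangent to $S$ and mutually $\omega$-orthogonal, so the generic rank $\rho$ of $\Phi|_S$ is at most $n$. By semicontinuity of fibre dimension, each component of each fibre has codimension at most $\rho$.

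If $\xi$ takes values in $\cO$, then $\Omega(\xi)=\omega_\cO(\delta_1\xi,\delta_2\xi)$. So by Proposition \ref{prop:iso}, the smooth part of each component of a fibre is isotropic. Its codimension is therefore at least $n$. Hence $\rho=n$, and all these codimensions equal $n$.
\end{proof}

\section{The hyperbolic spin Calogero--Moser systems}

Now let $G$ be simple and simply connected, of rank $N$, and let $\fh$ be a Cartan subalgebra, with roots $\Delta$ and simple roots $\pi$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. Put $H_\alpha=[e_\alpha,e_{-\alpha}]$, $\xi_\alpha=(\xi,e_{-\alpha})$ and $C_\alpha=\xi_\alpha\xi_{-\alpha}$. A subset $\pi'\subset\pi$ spans a subsystem $\Delta'$. It determines opposite parabolic subalgebras $\fp^\pm=\fl+\fn^\pm$, with groups $P^\pm=N^\pm G'$. The r-matrix of \cite[(5.1)]{L1} vanishes on $\fh$ and is given by $R(q)e_\alpha=-\phi_\alpha(q)e_\alpha$, where
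\[
\phi_\alpha=\hf\coth\hf\alpha(q)\quad(\alpha\in\Delta'),\qquad \phi_\alpha=\pm\hf\quad(e_\alpha\in\fn^\pm).
\]
We take $U=\{q:\alpha(q)\notin2\pi i\mathbb Z\text{ for }\alpha\in\Delta'\}$. Here $\chi=\Pi_\fh\xi$, and on $\chi^{-1}(\mu)$
\begin{equation}\label{H}
\cH=\hf(p+\hf\mu,p+\hf\mu)+\sum_{\alpha\in\Delta',\ \alpha>0}W_\alpha C_\alpha,\qquad W_\alpha=-\frac1{4\sinh^2\hf\alpha(q)} .
\end{equation}

\subsection*{(a) Solution of the reduced flows}
For these r-matrices, condition (ii) of Definition \ref{def:fact} can be replaced by linear algebra. The steps are those of \cite[Section 6]{L1}, applied to the solution of an ordinary Riemann--Hilbert problem.

\begin{corollary}
On the interval of existence of the trajectory in Theorem \ref{thm:fact}, there is a unique holomorphic $u(\cdot,t):\PP^1\setminus\{z_j\}_j\to G$ such that $u(\infty,t)=1$ and each $E_j^{-1}u$ is regular at $z_j$. One can write
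\[
u(-\hf,t)\,u(\hf,t)^{-1}=n_-\,g\,n_+^{-1},\qquad g\,e^{q_0}=x\,e^{q(t)}x^{-1},
\]
with $n_\pm\in N^\pm$ and $g,x\in G'$, all continuous in $t$ and equal to $1$ at $t=0$. These conditions determine $q(t)$, and up to the action of $H$,
\[
\xi(t)=\Ad_{x^{-1}n_-^{-1}u(-\frac12,t)}\xi_0,\qquad p(t)=\Pi_\fh\Ad_{x^{-1}}L_0(-\hf).
\]
\end{corollary}

\begin{proof}
Take $u=k\,k(\infty)^{-1}$. It is unique because holomorphic maps $\PP^1\to G$ are constant. We have $(R\mp\hf)V\in\fp^\pm$, and the $\fl$-components satisfy
\[
((R-\hf)V)_\fl=\Ad_{e^q}((R+\hf)V)_\fl-\Pi_\fh V.
\]
So (ii) gives $k(\pm\hf)=n_\pm\lambda_\pm$ with $\lambda_\pm\in G'$ and $\lambda_+=e^{q_0}\lambda_-e^{-q}$. Hence $g=\lambda_-\lambda_+^{-1}$ and $ge^{q_0}=\lambda_-e^q\lambda_-^{-1}$. Since $e^q$ is regular in $G'$, continuity determines $q$ and forces $x\in\lambda_-H$. It remains to use $k(\infty)=u(-\hf)^{-1}n_-\lambda_-$, $p=\Pi_\fh L(-\hf)$ and $L_0(-\hf)\in\fp^-$.
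\end{proof}

\subsection*{(b) The integrable momentum levels}
From now on, the leaves at level $\mu$ are the sets $S=U\times\fh\times\Sigma$, where $\Sigma$ is a component of the set of $\xi\in\cO\cap(\mu+\fh^\perp)$ having a given stabilizer $T$ in $H$. We call $S$ \emph{principal} if $\cO$ is regular and $T$ is the centre of $G$. In that case $\dim\Sigma=\dim\fg-2N$.

Principal leaves exist for every $\mu$ and every regular orbit. Indeed, put $e=\sum_{\alpha\in\pi}e_\alpha$. The orbit meets $e+\fh+\sum_{\alpha<0}\fg_\alpha$ by \cite{K}, and conjugation by $\exp\sum_{\alpha\in\pi}t_\alpha e_{-\alpha}$ produces any $\fh$-component.

Let $E=\C(\Sigma)^H$, with the reduced bracket $\{\cdot,\cdot\}_\Sigma$, and write $\trdeg E=2m$. Then $\cK=E(e^q,p)$ is the field of $H$-invariant functions on $S$ which are rational in $(e^q,p,\xi)$. Its transcendence degree is $2n=2N+2m$.

\begin{definition}
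(i) We say that $\cH$ is \emph{rationally integrable} on $S$ if there are fields $\C(\cH)\subset\cK_1\subset\cK_2\subset\cK$ with $\{\cK_1,\cK_2\}=0$ and $\trdeg\cK_1+\trdeg\cK_2=2n$. This covers both Liouville integrability and degenerate integrability.

(ii) We call $\mu$ \emph{admissible} if $\alpha(\mu)=0$ for each $\alpha\in\pi'$ which is joined in the Dynkin diagram to another element of $\pi'$.
\end{definition}

\begin{theorem}\label{thm:dich}
\textup{(a)} Let $\mu$ be admissible. Then $\cH$ is a polynomial in a finite family of $H$-invariant functions, rational in $(e^q,p,\xi)$, for which the conclusions of Theorem \ref{thm:main} hold on every leaf at level $\mu$.

\textup{(b)} If $\mu$ is not admissible, then $\cH$ is not rationally integrable on any principal leaf at level $\mu$.
\end{theorem}

\begin{proof}[Proof of \textup{(a)}]
Decompose $\fl=\fz\oplus\bigoplus_j\fl_j$ into its centre and its simple ideals, and denote components by subscripts. Admissibility means that $\mu_j=0$ unless $\fl_j$ has rank one. By \eqref{H}, $\cH$ is the sum of a function of $p_\fz$ and the Hamiltonians $\cH_j$ of the hyperbolic systems of the $\fl_j$, taken with all their simple roots. Write $\xi=\xi_-+\xi_+$ with $\xi_-\in\fp^-$ and $\xi_+\in\fn^+$, and put $A_z=\xi_-+z\xi_+$. Our family consists of
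\begin{enumerate}
\item the coefficients of the polynomials $I_l(A_z)$ in $z$;
\item the coordinates of $p_\fz$;
\item the components of the map $\Phi$ for $\fl_j$, when $\mu_j=0$;
\item the function $\cH_j$, when $\mu_j\ne0$.
\end{enumerate}

The functions in (2)--(4) commute on $\chi^{-1}(\mu)$ by Proposition \ref{prop:lax}. They depend only on $(q,p,\xi_\fl)$, so they commute with the $G'$-invariant functions in (1). The functions in (1) commute with each other by \cite{PY}, or directly as follows. Let $V=\nabla f(A_z)$ and $V'=\nabla f'(A_w)$, and split $V=V_++V_-$ and $V'=V'_++V'_-$ along $\fg=\fp^+\oplus\fn^-$. Then $\{f(A_z),f'(A_w)\}=(\xi,[V_++zV_-,V'_++wV'_-])$. Expanding shows that $z-w$ times this bracket equals
\[
(1-w)\bigl(A_z,[V,zV'_++wV'_-]\bigr)+(z-1)\bigl(A_w,[wV_++zV_-,V']\bigr),
\]
which vanishes because $[A_z,V]=[A_w,V']=0$.

As in the proof of Theorem \ref{thm:main}, it remains to show that $\omega$ vanishes on any polydisc in $S$ on which the family is constant. Proposition \ref{prop:add} gives $\Omega(\xi)=\Omega(\xi_-)+\Omega(\xi_+)$, and $\Omega(\xi_+)=0$ by Lemma \ref{lem:omega}(c). We have $f(\xi_\fl)=f(\xi_-)$ for $f\in I(\fg)$, and $I(\fl)$ is integral over $I(\fg)|_\fl$. So $\xi_\fl$ is isospectral in $\fl$. The subalgebra $\{(A,A_\fl):A\in\fp^-\}$ of $\fg\oplus\fl$ is isotropic for the difference of the two forms. By Lemma \ref{lem:omega}(d), $\Omega(\xi_-)=\Omega_\fl(\xi_\fl)$. Therefore
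\[
\omega=dp_\fz\wedge dq_\fz+\sum_j\bigl(dp_j\wedge dq_j+\Omega_{\fl_j}(\xi_j)\bigr).
\]
The first term vanishes by (2). If $\mu_j=0$, the $j$-th term vanishes by Proposition \ref{prop:iso}. If $\mu_j\neq0$, then $\fl_j$ has a single positive root $\alpha$, and $C_\alpha$ is constant because $\xi_j$ is isospectral. Thus $\xi_j$ moves on a curve, and by (4) so does $(q_j,p_j)$. The $j$-th term again vanishes.
\end{proof}

\subsection*{(c) The remaining levels}
Let $S$ be any leaf at any level $\mu$. Expanding at $p=\infty$, we write a nonzero $F\in\cK$ as $F=\sum_{j\ge0}F_j$. Here $F_j\in\cK$ is homogeneous of degree $d-j$ in $p$, and $F_0\ne0$ is the \emph{leading term}.

\begin{proposition}\label{prop:lead}
If $\{\cH,F\}=0$, then $F_0$ is independent of $q$. Moreover $\{C_\alpha,F_0\}_\Sigma=0$ for every $\alpha\in\Delta'$ with $\alpha(\mu)\ne0$.
\end{proposition}

\begin{proof}
Translating $p$, we remove the shift $\hf\mu$ from \eqref{H}. The equation $\{\cH,F\}=0$ becomes
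\begin{equation}\label{rec}
(p,\partial_q)F_j+\sum_\beta W_\beta\{C_\beta,F_{j-1}\}_\Sigma-\sum_\beta C_\beta\,(\partial_qW_\beta,\partial_p)F_{j-2}=0,
\end{equation}
with $F_{-1}=F_{-2}=0$ and sums over the positive roots of $\Delta'$. For very general $p$ the subgroup $\exp(\C p)$ is Zariski dense in $H$. So the case $j=0$ shows that $F_0\in E(p)$.

Fix $\alpha>0$ as in the statement and put $C=C_\alpha$. We may assume that $C$ is not constant on $\Sigma$. Write $q=q'+xH_\alpha/(\alpha,\alpha)$ with $\alpha(q')=0$, and expand in $x=\alpha(q)$ at $x=0$. Then $W_\alpha=-x^{-2}+O(1)$, and the other $W_\beta$ are regular.

\emph{Step 1: passage to the wall.} The operator $(p,\partial_q)$ raises the order of a pole in $x$ by exactly one. By \eqref{rec} and induction, $F_j=f_jx^{-j}+O(x^{1-j})$ for some $f_j$. The coefficient of $x^{-j-1}$ in \eqref{rec} gives
\[
j\,\alpha(p)f_j+\{C,f_{j-1}\}_\Sigma+2C(H_\alpha,\partial_p)f_{j-2}=0,\qquad f_0=F_0.
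\]
Hence $f_j\in E(p)$, and the series $\Psi=\sum_jf_jx^{-j}$ is annihilated by
\[
D=\alpha(p)\partial_x-x^{-2}\{C,\cdot\}_\Sigma-2Cx^{-3}(H_\alpha,\partial_p).
\]

\emph{Step 2: $\Psi$ is rational in $x$.} Give weight $i-l$ to a term which has degree $i$ in $p$ and is a multiple of $x^l$ by a function independent of $x$. All terms of $F$ have weight at most $d$, and those of weight $d$ add up to $\Psi$. Write $F=P/Q$, with $P$ and $Q$ polynomial in $p$ over $E(e^q)$. The part $Q'$ of $Q$ of highest weight is a nonzero Laurent polynomial in $x$. From $P=QF$ we see that $Q'\Psi$ is the part of $P$ of one fixed weight, which is also a Laurent polynomial. Specializing $q'$ to a general value, we get $\Psi\in E(p)(x)$.

\emph{Step 3: the trajectories of $D$.} Let $\xi^\alpha$ be the orthogonal projection of $\xi$ onto $\C H_\alpha+\fg_\alpha+\fg_{-\alpha}$. The functions $C$ and $\hf(\xi^\alpha,\xi^\alpha)$ differ by a function of $\Pi_\fh\xi$. So on $H$-invariant functions, the flow of $C$ is $\xi(\tau)=\Ad_{\exp(-\tau\xi^\alpha)}\xi$. Define $\gamma$ and $\nu$ by
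\[
\gamma^2=2(\alpha,\alpha)C,\qquad \nu^2=\gamma^2+\alpha(\mu)^2.
\]
If $\nu\ne0$, then $\ad\xi^\alpha$ is semisimple with eigenvalues in $\hf\nu\mathbb Z$. Hence $\xi(\tau)$ is a Laurent polynomial in $\zeta=e^{\nu\tau/2}$.

Along a trajectory of $D$, the function $C$ and the component of $p$ in $\ker\alpha$ are constant. With $y=\alpha(p)$ we have
\[
\dot x=y,\qquad \dot y=-\gamma^2x^{-3},\qquad \dot\tau=-x^{-2}.
\]
So $\kappa=y^2-\gamma^2x^{-2}$ is constant, and $s=xy$ satisfies $\dot s=\kappa$ and $\kappa x^2=s^2-\gamma^2$. If $\kappa\gamma\ne0$, integration gives
\begin{equation}\label{zeta}
\zeta=\mathrm{const}\cdot\Bigl(\frac{s+\gamma}{s-\gamma}\Bigr)^{\nu/4\gamma}.
\end{equation}

Since $\alpha(\mu)\ne0$ and $C$ is not constant, $\nu/\gamma$ is not a rational number at a very general point. For the trajectory through such a point, \eqref{zeta} is transcendental over $\C(s)$. The trajectory is then Zariski dense in the surface $\{(x,y,\zeta):y^2-\gamma^2x^{-2}=\kappa\}$. The function $\Psi$ is rational on this surface and constant on the trajectory, so it does not depend on $\zeta$. Thus $\{C,\Psi\}_\Sigma=0$ at very general points, and hence identically. The term of order zero in $x^{-1}$ is the assertion.
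\end{proof}

\begin{corollary}\label{cor:nec}
If $\cH$ is rationally integrable on $S$, then $\{C_\alpha,C_\beta\}$ vanishes on $\Sigma$ for all $\alpha,\beta\in\Delta'$ with $\alpha(\mu)\beta(\mu)\ne0$.
\end{corollary}

\begin{proof}
Let $\cK_i^0$ be the field generated by the leading terms of elements of $\cK_i$. We first show that $\trdeg\cK_i^0\ge\trdeg\cK_i$, which is a form of Ziglin's lemma \cite{Z}. The valuation $-\deg_p$ of $\cK$ has a residue field of transcendence degree $2n-1$. In any extension of valued fields, the transcendence degree of the residue extension is at most that of the extension itself. So the leading terms of degree zero in $\cK_i^0$ include $\trdeg\cK_i-1$ independent functions. The leading term of $\cH$ supplies one more.

By Proposition \ref{prop:lead}, $\cK_1^0\subset\cK_2^0\subset E(p)$. The canonical part of the bracket lowers the degree in $p$, so $\{\cK_1^0,\cK_2^0\}_\Sigma=0$. At a general point, let $\mathfrak a_i$ be spanned by the differentials with respect to $\xi$ of the elements of $\cK_i^0$. These are subspaces of the $2m$-dimensional symplectic cotangent space of $\Sigma/H$. We have $\mathfrak a_1\subset\mathfrak a_2$ and $\mathfrak a_1\subset\mathfrak a_2^\perp$, while
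\[
\dim\mathfrak a_1+\dim\mathfrak a_2\ge2n-2N=2m.
\]
Hence $\mathfrak a_2^\perp=\mathfrak a_1$, and this subspace is isotropic. By Proposition \ref{prop:lead} it contains $dC_\alpha$ and $dC_\beta$.
\end{proof}

\begin{lemma}\label{lem:cone}
If $N\ge2$, the variety $X_0$ of nilpotent elements of $\fh^\perp$ is irreducible, of dimension $\dim\fg-2N$. Its ideal in $\C[\fh^\perp]$ is generated by $I_1,\dots,I_N$.
\end{lemma}

The proof is given in the appendix.

\begin{proof}[Proof of Theorem \ref{thm:dich}\textup{(b)}]
There are adjacent $\alpha,\alpha'\in\pi'$ with $\alpha(\mu)\ne0$. One of the roots $\alpha'$ and $-\alpha-\alpha'$ does not vanish on $\mu$. Call it $\beta$, and note that $\alpha+\beta$ is a root. Then $c=\{C_\alpha,C_\beta\}$ is an $H$-invariant cubic form in the root coordinates. It is nonzero, since the monomial $\xi_{-\alpha}\xi_{-\beta}\xi_{\alpha+\beta}$ occurs in it. By Corollary \ref{cor:nec} it suffices to show that $c$ does not vanish on $\Sigma$.

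Suppose that it does. The asymptotic cone of $\Sigma$ has dimension $\dim\fg-2N$ and lies in $X_0$. By Lemma \ref{lem:cone} it equals $X_0$, so $c$ vanishes on $X_0$. By the same lemma, on $\fh^\perp$ we have
\[
c=\ell(\xi)\,(\xi,\xi)+f,
\]
with $\ell$ linear and $f\in I(\fg)$ cubic or zero. The form $\ell$ must be $H$-invariant, so $\ell=0$.

Let $\theta$ be a Chevalley involution, that is, an involutive automorphism of $\fg$ equal to $-1$ on $\fh$. It preserves $\fh^\perp$, the Poisson bracket and every $C_\alpha$. Hence $c\circ\theta=c$. On the other hand $f\circ\theta=-f$, as one sees by restricting to $\fh$. Thus $c=0$, a contradiction.
\end{proof}

\begin{remark}
The word ``principal'' cannot be dropped from Theorem \ref{thm:dich}(b). Take $\fg=\mathfrak{sl}_{N+1}$ with $N\ge2$, and $\pi'=\pi$. Let $\xi$ be the traceless part of the rank one matrix $(1,\dots,1,1)^{t}(1,\dots,1,0)$. Its level is not admissible. On its leaf, however, \eqref{H} is the ordinary hyperbolic CM system of $N$ particles together with one free particle, and this is integrable. Corollary \ref{cor:nec} applies to all leaves, but we do not know the full list of integrable non-principal leaves at non-admissible levels.
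\end{remark}

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:cone}}
Let $r$ be the number of positive roots, so that $2r=\dim\fg-N$. Let $\tilde X_0$ be the variety of pairs $(\fb,\xi)$, where $\fb$ is a Borel subalgebra and $\xi\in[\fb,\fb]\cap\fh^\perp$. It is cut out by $N$ equations in $T^*(G/B)$, so all its components have dimension at least $2r-N$. Its fibre over $\fb$ is $(\fb+\fh)^\perp$, which has dimension $r-N+l$, where $l=\dim(\fb\cap\fh)$.

Suppose that $l\ge1$. Then $\fb\cap\fh$ is the Lie algebra of the stabilizer of $\fb$ in $H$, so it is one of finitely many subspaces $\mathfrak t$. The Borel subalgebras containing $\mathfrak t$ form finitely many flag varieties of the centralizer of $\mathfrak t$. Up to the Weyl group, this centralizer is a standard Levi subalgebra which omits at least $l$ simple roots. It also omits the highest root, which is not simple because $N\ge2$. These flag varieties therefore have dimension at most $r-l-1$. So the part of $\tilde X_0$ with $l\ge1$ has dimension at most $2r-N-1$, and contains no component.

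The part with $l=0$ is a vector bundle over an open subset of $G/B$. Hence $\tilde X_0$ is irreducible of dimension $2r-N$. Its image $X_0$ is irreducible and is defined by the $N$ equations $I_1=\dots=I_N=0$ in $\fh^\perp$. It is therefore a complete intersection of dimension $2r-N$.

The regular nilpotent element $e=\sum_{\alpha\in\pi}e_\alpha$ lies in $X_0$. By \cite{K}, the gradients $\nabla I_l(e)$ form a basis of the centralizer of $e$, which meets $\fh$ trivially. So the restrictions of $I_1,\dots,I_N$ to $\fh^\perp$ have independent differentials at $e$. An irreducible complete intersection which is smooth at one point is reduced. Hence these restrictions generate the ideal of $X_0$. \qed

\end{document}
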